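\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimality of the max test for detecting one record\\ in shuffled noisy gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic question in differentially private learning is how well an observer can detect one record after a pass of noisy gradient descent over shuffled data. Chua et al.\ (2024) bounded the privacy curve $\delta(\eps)$ from below by applying the max test to one non-adaptive example, and conjectured that this example is the worst case among all adaptive queries in all dimensions. We show that the conjecture fails for every noise level, every $\eps$ and every number $T\ge2$ of batches, but that the max test is asymptotically optimal: for fixed $\eps>0$, their lower bound equals the true $\delta(\eps)$ up to a factor $1+o(1)$ as $T\to\infty$. This holds down to the noise level $\sqrt{2/\log T}$, below which privacy is lost. Further, when at least one record is left out of the batches, we determine the privacy curve exactly for every $T$, by a recursion in one real variable.
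\end{abstract}

\section{Introduction}

\subsection{Detecting one record in a shuffled epoch}

The standard method for private training, DP-SGD (Abadi et al., 2016), repeatedly sums the clipped gradients of a batch of records and adds Gaussian noise of scale $\sigma$. Its guarantee is a statement about hypothesis testing: no test should be able to tell whether a given {\em target} record was present. The guarantee is usually computed for batches drawn by Poisson sampling. Implementations, however, commonly shuffle the data and cut it into $T$ batches of equal size, and a tight analysis of that algorithm has remained an open problem.

Chua et al.\ (2024) showed that the distinction matters. In their example every ordinary record has gradient $-1$, and the target has gradient $+1$ if present and $0$ if absent. After centering, the observer must distinguish
\begin{equation}\label{eq:pair}
P_S=\frac1T\sum_{t=1}^T N(2e_t,\sigma^2I_T)\qquad\text{from}\qquad Q_S=\frac1T\sum_{t=1}^T N(e_t,\sigma^2I_T).
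\end{equation}
The {\em max test}, which rejects when the largest coordinate is large, then detects the target far better than the Poisson analysis would allow. They conjectured that \eqref{eq:pair} is the worst case. The difficulty in proving an upper bound is that real gradients are heterogeneous, high-dimensional, and chosen in response to earlier outputs.

Our analysis has a parallel in sparse signal detection. Li and Fithian (2020) handled heterogeneous signals by keeping only their curve of {\em excess tail values}, which records the evidence available above each threshold. They proved that the max test is optimal whenever the most extreme threshold dominates. We show that an analogous curve controls all adaptive choices of gradients at once, and that for fixed $\eps>0$ the most extreme threshold does dominate. Table~\ref{tab} summarizes the resulting rates. Before the limit the picture is different: a small adaptive change always improves on \eqref{eq:pair}, so the conjecture is false as stated.

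\begin{table}[h]\centering
\begin{tabular}{@{}lllc@{}}\toprule
Privacy level & Noise & $\delta(\eps)$ & Max test optimal\\\midrule
$\eps>0$ & $\sigma$ fixed & $\exp\{-(1+o(1))\sigma^2\log^2T/8\}$ & yes\\
$\eps>0$ & $0<r<1$ & $T^{-(1-r)^2/(4r)+o(1)}$ & yes\\
$\eps=0$ & $0<r<1/4$ & $T^{r-1/2+o(1)}$ & no\\
$\eps=0$ & $1/4\le r<1$ & $T^{-(1-\sqrt r)^2+o(1)}$ & yes\\
$\eps\ge0$ & $r>1$ & $1-o(1)$ & yes\\\bottomrule
\end{tabular}
\caption{The privacy curve of one shuffled epoch, where $2/\sigma=\sqrt{2r\log T}$ defines $r$. Optimality refers to the exponent when $\eps=0$ and $r<1$, and holds up to a factor $1+o(1)$ in the other rows. See Theorems~\ref{thm:main}--\ref{thm:tv} and Corollary~\ref{cor:rates}.}\label{tab}
\end{table}

\subsection{Related work}

Upper bounds for adaptive shuffled mechanisms go back to Erlingsson et al.\ (2019). The closest to ours is that of Feldman, McMillan and Talwar (2021). It covers Gaussian noise through an $(\eps_0,\delta_0)$ guarantee for a single step, with $e^{\eps_0}\le T$, and it adds a term of order $T\delta_0$. It therefore loses a factor of about $T$ or more, and gives nothing for $r>3-2\sqrt2$. Balle et al.\ (2019) introduced the privacy blanket for non-interactive protocols, and Takagi and Liew (2026) studied its asymptotics for Gaussian and other randomizers. To our knowledge, no earlier upper bound matches the lower bound of Chua et al.

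A second line of work studies the simpler problem of distinguishing pure noise from a unit shift in one random coordinate. That pair governs batches formed by independent random allocation (Chua et al., 2025; Feldman and Shenfeld, 2025), and has also been used as a model of shuffling (Ertan and van Dijk, 2026). It omits the effect of the record that the target displaces from its batch, which produces the shift $2$ in \eqref{eq:pair}. For sampling without replacement, Lebeda et al.\ (2025) noted the importance of that record, and they showed that worst cases can behave unexpectedly under composition.

Several of our tools are borrowed. Swapping the target into a random slot is due to Erlingsson et al.\ (2019); see also Balle et al.\ (2020). Splitting off a data-independent part of the output, and writing $\delta$ as the mean positive part of a sum, come from Balle et al.\ (2019). Lemma~\ref{lem:jump} is a truncation argument in the manner of Nagaev (1979). The exponents in Theorem~\ref{thm:tv} are those of the detection boundary of Ingster (1997) and Donoho and Jin (2004). Our additions are the lossless swap through a spare slot, a way to create such a slot when none exists, and the solution of the resulting adaptive problem.

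\section{Main results}

\subsection{The privacy curve}

We use the adaptive query model of Chua et al.\ (2024). A dataset has $n\ge bT$ records, which are placed in $n$ slots in uniformly random order. Batch $B_t$ consists of the records in slots $(t-1)b+1,\dots,tb$. At step $t=1,\dots,T$ the observer sees
\[
Y_t=\sum_{x\in B_t}q_t(x)+\sigma Z_t,\qquad Z_t\stackrel{i.i.d.}{\sim}N(0,I_d).
\]
The query $q_t$ maps records into the unit ball of $\mathbb R^d$ and may depend on $Y_1,\dots,Y_{t-1}$ in any measurable way. There is a blank record $\perp$ with $q_t(\perp)=0$. Let $P$ be the law of $(Y_1,\dots,Y_T)$, and let $Q$ be its law when the target is replaced by $\perp$. For $\lambda>0$ put
\[
H_\lambda(P,Q)=\sup_A\,[P(A)-\lambda Q(A)]=\int(dP-\lambda\,dQ)_+ .
\]

\begin{definition}
The privacy curve is $\delta(\eps)=\sup\max\{H_{e^\eps}(P,Q),H_{e^\eps}(Q,P)\}$ for $\eps\ge0$. The supremum is over all dimensions, datasets and adaptive queries.
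\end{definition}

Write $m=n/b$. Let $J$ equal each $t\in\{1,\dots,T\}$ with probability $1/m$ and equal $0$ otherwise, and set $e_0=0$. Let $P_S$ and $Q_S$ be the laws of $2e_J+\sigma Z$ and $e_J+\sigma Z$, where $Z\sim N(0,I_T)$. For $n=bT$ this is \eqref{eq:pair}. Define
\begin{align*}
\delta_S(\eps)&=\max\{H_{e^\eps}(P_S,Q_S),H_{e^\eps}(Q_S,P_S)\},\\
\delta_{\max}(\eps)&=\sup_y\,\bigl[P_S(\max_tY_t>y)-e^\eps Q_S(\max_tY_t>y)\bigr].
\end{align*}
Then $\delta_{\max}\le\delta_S\le\delta$. The conjecture of Chua et al.\ asserts that $\delta=\delta_S$ when $n=bT$.

Throughout, $\ell=\log T$ and $\mu=2/\sigma$, $\Pb$ is the standard normal tail, and $\phi_v$ is the density of $N(v,\sigma^2I)$. Asymptotic statements are for $T\to\infty$ with $bT\le n<b(T+1)$, and are uniform in $b$ and $n$.

\subsection{Optimality of the max test}

The limiting curve is expressed through the function
\begin{equation}\label{eq:g}
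g(c)=\int_{\mathbb R}(\phi_2-c\phi_0)_+=\Pb(z(c))-c\,\Pb(z(c)+\mu),\qquad z(c)=\frac{\log c}{\mu}-\frac\mu2 .
\end{equation}

\begin{theorem}\label{thm:main}
(a) Fix $\eps>0$, $\mu_0>0$ and $r<1$. Uniformly over $\mu_0\le\mu\le\sqrt{2r\ell}$,
\[
\delta(\eps)\sim\delta_S(\eps)\sim\delta_{\max}(\eps)\sim g\bigl((e^\eps-1)T\bigr).
\]
(b) Fix $\eps\ge0$ and $r>1$. If $\mu\ge\sqrt{2r\ell}$, then $\delta_{\max}(\eps)\to1$.
\end{theorem}

The expression in (a) is asymptotically $T$ times the divergence $H_{e^\eps}$ of one Poisson-sampled step with rate $1/T$ and noise $\sigma/2$. In this sense shuffling costs a factor of two in noise. The rates are explicit:

\begin{cor}\label{cor:rates}
Fix $\eps>0$. If $\sigma$ is fixed, then $\log\delta(\eps)\sim-\sigma^2\ell^2/8$. If $\mu=\sqrt{2r\ell}$ with $0<r<1$, then $\delta(\eps)=T^{-(1-r)^2/(4r)+o(1)}$.
\end{cor}

At $\eps=0$ the curve is the largest total variation distance, and moderate thresholds can compete with the extreme one.

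\begin{theorem}\label{thm:tv}
Let $\mu=\sqrt{2r\ell}$ with $0<r<1$, and put $\tau(s)=-(\sqrt s-\sqrt r)_+^2$. Then
\[
\log_T\delta(0)\to\max_{0\le s\le1}\Bigl[\tau(s)-\frac{1-s}2\Bigr],\qquad \log_T\delta_{\max}(0)\to\tau(1).
\]
The maximum is attained at $s=\min(4r,1)$. Hence the max test has the optimal exponent if and only if $r\ge1/4$.
\end{theorem}

The criterion in Theorem~\ref{thm:tv} is the one that Li and Fithian (2020) maximize, taken here for a single signal. Both theorems also hold if the target may be replaced by an arbitrary record, since their upper bounds never use $q_t(\perp)=0$.

\subsection{Proving Theorem~\ref{thm:main} using excess tail bounds}

If we knew which ordinary record the target would displace from each batch, step $t$ would supply two likelihood ratios. The first, $L_t$, compares the target with that record, and the second, $L_t'$, compares the blank with it. Their laws depend on the queries, but their excess above any level $c$ is at most $g(c)$, because two points of the unit ball are within distance $2$. This is all that we retain. Write $\EE_{t-1}$ for expectation given the past.

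\begin{definition}
Nonnegative adapted sequences $(L_t)$ and $(L_t')$ have excess tails bounded by a nonincreasing function $G$ if, for all $t$ and all $c\ge 0$,
\[
\EE_{t-1}L_t=\EE_{t-1}L_t'=1,\qquad \EE_{t-1}(L_t-c)_+\le G(c),\qquad\EE_{t-1}(L_t'-c)_+\le G(c).
\]
Let $V_\lambda(G)$ be the supremum of $T^{-1}\EE\bigl(\sum_{t=1}^T(L_t-\lambda L_t')\bigr)_+$ over such sequences.
\end{definition}

\begin{proposition}\label{prop:reduce}
Let $0<\gamma\le\eta\le1/2$, and set
\[
\theta=(1-\gamma)(1-\eta),\qquad G(c)=\frac{g(\theta c)}{1-\gamma},\qquad\xi=\Pb\Bigl(\frac{2\log(\eta/\gamma)}{\mu}-\frac\mu4\Bigr).
\]
For all $n\ge bT$ and $\lambda=e^\eps\ge1$,
\[
\delta(\eps)\le V_\lambda(G)+e^{-\gamma T}+(1+\lambda)T\gamma\xi .
\]
\end{proposition}

When $\lambda>1$, the sum in $V_\lambda$ has mean $-(\lambda-1)T$. The next lemma separates three ways for it to become positive: through one extreme term, through several large terms, or through many moderate ones.

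\begin{lemma}\label{lem:jump}
Let $\lambda>1$ and $c,K>0$, and suppose that $\Delta=\lambda-1-\lambda G(K)-c/T>0$. Then
\[
V_\lambda(G)\le G(c)+\frac{2T}{K}\,G(K/2)^2+\frac{4\lambda^2K}{\Delta T}\exp\Bigl(-\frac{\Delta^2T}{8\lambda^2K}\Bigr).
\]
\end{lemma}

The first of these dominates, as the following estimates will show. Constants $C$ and $c_0>0$ may depend on $\eps$, $\mu_0$ and $r$.

\begin{lemma}\label{lem:tail}
Let $\mu_0\le\mu\le\sqrt{2r\ell}$ with $r<1$, and put $z_0=z(T)$. Then $z_0\ge(1-r)\ell/\mu$ and $c_0\ell\le z_0^2\le C\ell^2$. Uniformly over $|\log(c/T)|\le9\log\ell$,
\[
\log g(c)=-\bigl(\tfrac12+o(1)\bigr)z_0^2,\qquad\Pb(z(c))\le C\ell\,g(c),\qquad\Bigl|\frac{d\log g}{d\log c}\Bigr|\le C\ell .
\]
\end{lemma}

These three statements are proved in Section~\ref{sec:proofs}. For lower bounds we use a simple identity. Fix a threshold $y$, let $p_j=\Pb((y-j)/\sigma)$, and let $N$ count the coordinates above $y$. Conditioning on $J$ gives, with $B\sim\mathrm{Bin}(T-1,p_0)$,
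\begin{equation}\label{eq:count}
P_S(N>k)-Q_S(N>k)=\frac Tm\,(p_2-p_1)\,\PP(B=k).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\lambda=e^\eps$. For part (a), let $c_*=(\lambda-1)T$. By Lemma~\ref{lem:tail}, $g(c_*)=e^{-(1/2+o(1))z_0^2}$.

For the upper bound, apply Proposition~\ref{prop:reduce} with $\eta=\ell^{-2}$ and $\gamma=\ell^3/T$. The argument of $\Pb$ in $\xi$ is at least $2z_0-10(\log\ell)/\mu=(2-o(1))z_0$. The two error terms therefore total at most
\[
e^{-\ell^3}+(1+\lambda)\ell^3e^{-(2-o(1))z_0^2}=o(g(c_*)).
\]
Next apply Lemma~\ref{lem:jump} with $K=T\ell^{-8}$ and $c=c_*-2T\ell^{-2}$. Since $G(K)$ is at most a negative power of $T$, we have $\Delta\ge\ell^{-2}$ for large $T$. The third term is then at most $e^{-\ell^4/(8\lambda^2)}$, and the second is $2\ell^8e^{-(1+o(1))z_0^2}$. Both are $o(g(c_*))$. Finally, $\theta c=c_*(1-O(\ell^{-2}))$, so the derivative bound in Lemma~\ref{lem:tail} gives $G(c)\sim g(c_*)$.

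For the lower bound, take $y=2+\sigma z$ with $z=z(c_*)$, so that $g(c_*)=p_2-c_*p_0$. Use \eqref{eq:count} with $k=0$, together with $T/m\ge1-1/T$ and $Q_S(N>0)\le Tp_0+p_1$. This gives
\[
\delta_{\max}(\eps)\ge g(c_*)-\lambda p_1-p_2\,(Tp_0+1/T).
\]
Here $p_1/p_2\le e^{-z\mu/2}\le CT^{-(1-r)/2}$, and $Tp_0\le p_2/(\lambda-1)$ is at most a negative power of $T$. As $p_2\le C\ell\,g(c_*)$, the subtracted terms are $o(g(c_*))$.

For part (b), take $y=2-\sigma\ell^{1/4}$. Then $p_2\to1$, $p_1\to0$ and $Tp_0\to0$. Hence $P_S(N>0)\to1$ and $Q_S(N>0)\to0$.
\end{proof}

Corollary~\ref{cor:rates} follows by substituting $z_0=\ell/\mu-\mu/2$ into $\log g(c_*)\sim-z_0^2/2$.

\subsection{The exact curve for finitely many batches}

Theorem~\ref{thm:main} leaves open whether the conjecture holds for a given $T$. Let $(U,W)$ be standard normal variables with correlation $\rho$. For $\lambda>0$ define
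\[
D_\rho=\exp\Bigl(\frac{U-W}\sigma-\frac{1-\rho}{\sigma^2}\Bigr)-\lambda\exp\Bigl(-\frac W\sigma-\frac1{2\sigma^2}\Bigr).
\]
Starting from $f_0(x)=x_+$, set
\begin{equation}\label{eq:rec}
f_k(x)=\max_{-1\le\rho\le1}\EE f_{k-1}(x+D_\rho),\qquad h(\lambda)=\frac1m\,f_T\bigl((m-T)(1-\lambda)\bigr).
\end{equation}

\begin{theorem}\label{thm:exact}
Let $\sigma>0$ and $\eps\ge0$.

(a) If $n>bT$, then $\sup H_\lambda(P,Q)=h(\lambda)$ for every $\lambda>0$, and so
\[
\delta(\eps)=\max\bigl\{h(e^\eps),\;1-e^\eps+e^\eps h(e^{-\eps})\bigr\}.
\]
The supremum is attained in dimension two. If $n=bT$, both formulas are lower bounds.

(b) If $n\ge bT$ and $T\ge2$, then $\delta(\eps)>\delta_S(\eps)$, even with queries restricted to dimension one. In particular, the conjecture of Chua et al.\ is false.
\end{theorem}

Part (a) covers the common practice of discarding a final incomplete batch. An optimal adversary gives all ordinary records the same unit gradient, and adapts only the cosine $\rho$ between that gradient and the target's. The pair \eqref{eq:pair} corresponds to taking $\rho=-1$ at every step.

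The reason for part (b) is as follows. Suppose the outputs so far already suggest that the target has been used. The main remaining evidence to the contrary would be a blank record yet to appear. It is then better to point the target and the ordinary records in the same direction, away from the blank.

\section{Discussion}

We have disproved the conjectured worst case for shuffled noisy gradient descent, and found the true one whenever a record is left over. We have also shown that the conjectured curve is correct to first order for fixed $\eps>0$, with or without a leftover record. Audits based on the max test therefore lose almost nothing over a long epoch, although that test does not by itself certify privacy.

Some questions remain. For $n=bT$ we do not have an exact formula. The curve then lies between \eqref{eq:rec} and the bound of Proposition~\ref{prop:reduce}, and skipping the last batch brings the algorithm under Theorem~\ref{thm:exact}(a). For several independently shuffled epochs, $h$ supplies a dominating pair that can be composed as in Zhu, Dong and Wang (2022), but we do not claim that the composed bound is tight. We have not treated the critical case $r=1$, and we have not measured the gap $\delta-\delta_S$ numerically.

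\section{Proofs of main results}\label{sec:proofs}

We use repeatedly that $H_\lambda$ is jointly convex. Thus, for an upper bound, we may condition on any random variable whose law is the same with and without the target. Write
\[
\mathcal E(x,Z)=\exp\bigl(\langle x,Z\rangle/\sigma-|x|^2/(2\sigma^2)\bigr).
\]
Integrating out a coordinate of a standard Gaussian $Z$ deletes that coordinate of $x$. By Jensen's inequality, $\EE(\mathcal E(x,Z)-c)_+$ is therefore nondecreasing in $|x|$. It equals $g(c)$ when $|x|=2$.

\begin{lemma}\label{lem:swap}
If $n>bT$, then $P$ and $Q$ are mixtures, with the same weights, of laws $P'$ and $Q'$ of the following form. There is a law $R$ for the outputs such that
\begin{equation}\label{eq:lr}
\frac{dP'}{dR}=\frac1m\Bigl(m-T+\sum_{t=1}^TL_t\Bigr),\qquad\frac{dQ'}{dR}=\frac1m\Bigl(m-T+\sum_{t=1}^TL_t'\Bigr),
\end{equation}
where $L_t=\mathcal E(v_t-a_t,Z_t)$ and $L_t'=\mathcal E(-a_t,Z_t)$. The vectors $a_t,v_t$ lie in the unit ball and are determined by the past. Under $R$, the variable $Z_t$ is standard Gaussian and independent of the past.

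If every query gives all ordinary records a common value $a_t$ and gives the target the value $v_t$, then $(P,Q)$ itself satisfies \eqref{eq:lr}, for any $n\ge bT$.
\end{lemma}

\begin{proof}
Generate the shuffle by arranging the ordinary records uniformly in slots $1,\dots,n-1$, placing the target in slot $n$, and swapping slot $n$ with a uniform slot. Choose that slot in two stages. First mark one uniform slot in each batch. Then draw $J$ independently, and use the marked slot of batch $J$, or a uniform unused slot if $J=0$. Condition on the initial arrangement and on the marks.

Let $a_t$ be the query value of the record initially in the marked slot of batch $t$. Let $w_t$ be the sum over the rest of that batch, and let $v_t$ be the target's value. Take $R$ to be the law given $J=0$, under which $Y_t=w_t+a_t+\sigma Z_t$.

Given $J=t$, the displaced record moves to slot $n$, which belongs to no batch. So only the conditional law of step $t$ changes: its mean becomes $w_t+v_t$ with the target, and $w_t$ with the blank. The likelihood ratios with respect to $R$ are $L_t$ and $L_t'$. Averaging over $J$ gives \eqref{eq:lr}.

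If the ordinary records share a value, their arrangement is irrelevant. The same calculation then applies with $w_t=(b-1)a_t$, and no unused slot is needed.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduce}}

\begin{proof}
The definition of $V_\lambda$ is symmetric in $L$ and $L'$, so the argument below bounds both $H_\lambda(P,Q)$ and $H_\lambda(Q,P)$.

Suppose first that $n>bT$. The sequences in Lemma~\ref{lem:swap} have excess tails bounded by $g\le G$. Since $m\ge T$ and $(m-T)(1-\lambda)\le0$, equation \eqref{eq:lr} gives $H_\lambda(P',Q')\le V_\lambda(G)$.

Now let $n=bT$. The displaced record must then appear in another batch, where it could reveal $J$. We avoid this by showing that some steps can be made to ignore one of their records.

{\em Step 1: one record per batch.} Mark one uniform slot in each batch, and fill the unmarked slots with a uniform arrangement of $n-T$ ordinary records. Place the remaining $T$ records, which include the target, uniformly in the marked slots. This is a uniform shuffle, because the target's slot is uniform and the ordinary records are treated symmetrically. Condition on the marks and on the contents of the unmarked slots, and subtract from each output the contribution of its unmarked slots. Step $t$ now has density $\phi_v$, where $v$ is the query value of its marked record.

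{\em Step 2: erasures.} For $|v|\le1$ define
\[
\omega_v=\min(\gamma\phi_0,\eta\phi_v),\qquad\gamma_v=\int\omega_v\le\gamma,\qquad\nu_v=\frac{\phi_v-\omega_v}{1-\gamma_v}.
\]
Then $\nu_v$ is a density, and
\begin{equation}\label{eq:nu}
(1-\eta)\phi_v\le\nu_v\le\phi_v/(1-\gamma).
\end{equation}
Under $\phi_0$, the variable $\log(\phi_0/\phi_v)$ is normal with mean $|v|^2/(2\sigma^2)$ and variance $|v|^2/\sigma^2$. It exceeds $\log(\eta/\gamma)\ge0$ with probability at most $\xi$. Hence
\[
\gamma-\gamma_v=\int(\gamma\phi_0-\eta\phi_v)_+\le\gamma\xi .
\]
The densities $\phi_v$ and $\tilde\phi_v=\gamma\phi_0+(1-\gamma)\nu_v$ both dominate $\omega_v+(1-\gamma)\nu_v$, which has mass $1-(\gamma-\gamma_v)$. Their total variation distance is therefore at most $\gamma\xi$.

Replace $\phi_v$ by $\tilde\phi_v$ at every step. By a step-by-step coupling, this moves each of the two output laws by at most $T\gamma\xi$ in total variation. It changes $H_\lambda$ by at most $(1+\lambda)T\gamma\xi$.

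{\em Step 3: the swap.} The modified mechanism can be run by first drawing a set $E$ of erased steps, which contains each step independently with probability $\gamma$. An erased step has density $\phi_0$ whatever its marked record, and any other step has density $\nu_v$. Condition on $E$. The event $E=\emptyset$ contributes at most $e^{-\gamma T}$.

Otherwise, let $t_0=\min E$. Put the target at $t_0$, arrange the other marked records uniformly, and swap $t_0$ with a uniform step $J$. Condition on the arrangement before the swap, and let $R$ be the output law without the swap. If $J\in E$, the swap has no effect. If $J=t\notin E$, it changes only step $t$, because step $t_0$ ignores its record.

The two output laws thus have densities $T^{-1}\sum_tL_t$ and $T^{-1}\sum_tL_t'$ with respect to $R$. For $t\in E$ we have $L_t=L_t'=1$. For $t\notin E$, with $a_t$ the value of the record initially at step $t$, we have $L_t=\nu_{v_t}/\nu_{a_t}$ and $L_t'=\nu_0/\nu_{a_t}$, evaluated at that step's output. All these variables have conditional mean one. By \eqref{eq:nu}, for any $a,v$ in the unit ball,
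\[
\int(\nu_v-c\nu_a)_+\le\frac1{1-\gamma}\int(\phi_v-\theta c\,\phi_a)_+\le G(c).
\]
Also $(1-c)_+\le g(c)\le G(c)$, which covers the erased steps. So the conditional divergence is at most $V_\lambda(G)$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:jump} and~\ref{lem:tail}}

\begin{proof}[Proof of Lemma~\ref{lem:jump}]
Let $M=\max_tL_t$ and $X_t=\min(L_t,K)-\lambda\min(L_t',K)$. The largest of the terms $(L_t-K)_+$ is at most $c+(M-c)_+$. Any other such term is nonzero only if a second index also exceeds $K$. Therefore
\[
\Bigl(\sum_t(L_t-\lambda L_t')\Bigr)_+\le\sum_t(L_t-c)_++\sum_{s\ne t}(L_t-K)_+\mathbf 1\{L_s>K\}+\Bigl(c+\sum_tX_t\Bigr)_+ .
\]
The first sum has mean at most $TG(c)$.

For the second, Markov's inequality bounds the conditional probability of $L_s>K$ by $2G(K/2)/K$. Conditioning first at the later of $s$ and $t$, and then at the earlier, each summand has mean at most $2G(K)G(K/2)/K\le2G(K/2)^2/K$. There are fewer than $T^2$ summands.

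For the third, note that
\[
X_t\le K,\qquad\EE_{t-1}X_t\le1-\lambda+\lambda G(K),\qquad\EE_{t-1}X_t^2\le(1+\lambda^2)K\le2\lambda^2K.
\]
Take $u=\Delta/(4\lambda^2K)$, so that $uK\le1$. Using $e^x\le1+x+x^2$ for $x\le1$, and $x_+\le e^{ux}/u$, we obtain
\[
\EE\Bigl(c+\sum_tX_t\Bigr)_+\le\frac1u\exp\bigl(-u\Delta T+2u^2\lambda^2KT\bigr)=\frac{4\lambda^2K}{\Delta}\exp\Bigl(-\frac{\Delta^2T}{8\lambda^2K}\Bigr).
\]
Add the three bounds and divide by $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Since $\mu^2\le2r\ell$, we have $(1-r)\ell/\mu\le z_0\le\ell/\mu$. This gives the bounds on $z_0^2$. It also shows that $z=z(c)$ satisfies $z=z_0(1+O(\ell^{-1}\log\ell))$ on the stated range.

With $\varphi$ the standard normal density,
\[
g(c)=\int_0^\infty(1-e^{-\mu x})\,\varphi(z+x)\,dx\le\Pb(z).
\]
Restricting the integral to $1/(2z)\le x\le1/z$ and using $\mu\ge\mu_0$ gives $g(c)\ge c_0\varphi(z)/z^2\ge c_0\Pb(z)/z$. The first two claims follow. For the third, $-c\,g'(c)=c\,\Pb(z+\mu)\le\Pb(z)$ by \eqref{eq:g}.
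\end{proof}

\subsection{Proof of Theorem~\ref{thm:tv}}

\begin{proof}
Let $\kappa$ denote the maximum in the statement. Differentiating in $\sqrt s$ shows that it is attained at $s_*=\min(4r,1)$. It equals $r-1/2$ for $r\le1/4$ and $\tau(1)$ for $r\ge1/4$. In particular $\kappa>-1/2$, and $\kappa>\tau(1)$ when $r<1/4$.

For the upper bound, use Proposition~\ref{prop:reduce} with $\eta=\ell^{-2}$ and $\gamma=\ell^3/T$. The argument of $\Pb$ in $\xi$ is $\sqrt{2\ell}\,(r^{-1/2}-\sqrt r/4+o(1))$. So the error terms are at most $T^{-9/16+o(1)}$, which is negligible.

Split $L_t$ into $\min(L_t,K)$ and $(L_t-K)_+$, and center both parts by their conditional means. The first parts are orthogonal martingale differences, and $\min(L,K)^2\le2\int_0^K(L-c)_+\,dc$. Hence
\begin{equation}\label{eq:l1}
\frac1T\,\EE\Bigl|\sum_t(L_t-1)\Bigr|\le2G(K)+\Bigl(\frac2T\int_0^KG(c)\,dc\Bigr)^{1/2}.
\end{equation}
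The same holds for $L'$, so $V_1(G)$ is at most twice the right side.

For $0\le s\le1$ put $c_s=T^{2\sqrt{rs}-r}$. Then $z(c_s)=\sqrt{2\ell}\,(\sqrt s-\sqrt r)$, which gives
\[
g(c_s)\le T^{\tau(s)},\qquad c_s\,g(c_s)\le T^{s+2\tau(s)}\le T^{1+2\kappa}.
\]
Integrating against $dc/c$ over $[T^{-r},c_1]$, and using $g\le1$ below this interval, we get $\int_0^{c_1}g\le1+2\ell\,T^{1+2\kappa}$. With $K=c_1/\theta$, the right side of \eqref{eq:l1} is therefore at most $T^{\kappa+o(1)}$.

For the lower bound, apply \eqref{eq:count} with $y=\sigma\sqrt{2s_*\ell}$ and with $k$ a mode of $B$. Since $s_*>r$, we have $p_2=T^{\tau(s_*)+o(1)}$ and $p_1=o(p_2)$. Also $p_0\le T^{-s_*}$, so Chebyshev's inequality gives
\[
\PP(B=k)\ge c_0(1+Tp_0)^{-1/2}\ge T^{-(1-s_*)/2+o(1)}.
\]
Thus $\delta(0)\ge T^{\kappa+o(1)}$.

Finally, \eqref{eq:count} with $k=0$ shows that $\delta_{\max}(0)=(T/m)\sup_y(p_2-p_1)(1-p_0)^{T-1}$. The choice $y=\sigma\sqrt{2\ell}$ gives $T^{\tau(1)+o(1)}$. Conversely, fix $s<1$. If $y\le\sigma\sqrt{2s\ell}$, then $(1-p_0)^{T-1}\le\exp(-T^{1-s+o(1)})$. Otherwise $p_2\le T^{\tau(s)}$. Letting $s\uparrow1$ completes the proof.
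\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}
For $a,v$ in the unit ball, write $D(a,v)=\mathcal E(v-a,Z)-\lambda\,\mathcal E(-a,Z)$. If $a$ and $v$ are unit vectors with $\langle a,v\rangle=\rho$, then $D(a,v)$ has the law of $D_\rho$. By \eqref{eq:lr}, with $x_0=(m-T)(1-\lambda)$,
\begin{equation}\label{eq:control}
H_\lambda(P',Q')=\frac1m\,\EE_R\Bigl(x_0+\sum_{t=1}^T(L_t-\lambda L_t')\Bigr)_+ .
\end{equation}
Given the past, the $t$-th summand is distributed as $D(a_t,v_t)$.

{\em Part (a).} By induction, each $f_k$ is convex and $1$-Lipschitz. Writing $W=\rho U+\sqrt{1-\rho^2}\,U'$ with $U'$ independent of $U$ shows that $D_\rho$ is continuous in $\rho$ in $L^1$. So the maximum in \eqref{eq:rec} is attained, and the smallest maximizer is a Borel function of $x$.

Given any $a,v$ in the ball, form the unit vectors
\[
\tilde a=\bigl(a,\sqrt{1-|a|^2},0\bigr),\qquad\tilde v=\bigl(v,0,\sqrt{1-|v|^2}\bigr).
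\]
Integrating $D(\tilde a,\tilde v)$ over the two new noise coordinates returns $D(a,v)$. Jensen's inequality then gives $\EE f_{k-1}(x+D(a,v))\le f_k(x)$. Applying this at steps $T,T-1,\dots,1$ bounds \eqref{eq:control} by $h(\lambda)$. By Lemma~\ref{lem:swap} and convexity, $H_\lambda(P,Q)\le h(\lambda)$ when $n>bT$.

Conversely, let $n\ge bT$ and $d=2$. Give all ordinary records one unit vector $a_t$, and give the target a unit vector $v_t$. The running sum $x_{t-1}=x_0+\sum_{s<t}(L_s-\lambda L_s')$ is a function of the earlier outputs. So the query may choose $\langle a_t,v_t\rangle$ to be the maximizer that defines $f_{T-t+1}(x_{t-1})$. By the last assertion of Lemma~\ref{lem:swap}, this yields $H_\lambda(P,Q)=h(\lambda)$. The formula for $\delta$ follows from
\begin{equation}\label{eq:flip}
H_\lambda(Q,P)=1-\lambda+\lambda H_{1/\lambda}(P,Q).
\end{equation}

{\em Part (b).} Fix any $\lambda>0$ and let $d=1$. The constant choice $a_t=-1$, $v_t=1$ produces $(P_S,Q_S)$ after adding $b$ to each output. Change it only at the last step, by taking $a_T=+1$ whenever $x=x_{T-1}>0$. This event has positive probability under $R$, because $T\ge2$ and $D_{-1}$ is unbounded above.

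For $x>0$ put $F_\pm=(1+x)\phi_{\pm1}-\lambda\phi_0$. The conditional expectation in \eqref{eq:control} is $\int(F_+)_+$ after the change. Before the change it is
\[
\int(\phi_1+x\phi_{-1}-\lambda\phi_0)_+=\int\Bigl(\frac{1}{1+x}F_++\frac{x}{1+x}F_-\Bigr)_+ .
\]
By reflection, $\int(F_-)_+=\int(F_+)_+$. So convexity shows that the old value is at most the new one. The inequality is strict, since $F_+>0>F_-$ on a half-line.

Hence $\sup H_\lambda(P,Q)>H_\lambda(P_S,Q_S)$ for every $\lambda>0$. Applying this at $\lambda=e^{\eps}$ and at $\lambda=e^{-\eps}$, and using \eqref{eq:flip}, gives $\delta(\eps)>\delta_S(\eps)$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Abadi, M., Chu, A., Goodfellow, I., McMahan, H.~B., Mironov, I., Talwar, K. and Zhang, L. (2016). Deep learning with differential privacy. {\em ACM CCS}.
\item Balle, B., Bell, J., Gasc\'on, A. and Nissim, K. (2019). The privacy blanket of the shuffle model. {\em CRYPTO}.
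\item Balle, B., Kairouz, P., McMahan, H.~B., Thakkar, O. and Thakurta, A. (2020). Privacy amplification via random check-ins. {\em NeurIPS}.
\item Chua, L., Ghazi, B., Kamath, P., Kumar, R., Manurangsi, P., Sinha, A. and Zhang, C. (2024). How private are DP-SGD implementations? {\em ICML}.
\item Chua, L., et al. (2025). Balls-and-bins sampling for DP-SGD. {\em AISTATS}.
\item Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. {\em Annals of Statistics}, 32:962--994.
\item Erlingsson, \'U., Feldman, V., Mironov, I., Raghunathan, A., Talwar, K. and Thakurta, A. (2019). Amplification by shuffling: from local to central differential privacy via anonymity. {\em SODA}.
\item Ertan, M.~B. and van Dijk, M. (2026). Fundamental limitations of favorable privacy-utility guarantees for DP-SGD. arXiv preprint.
\item Feldman, V., McMillan, A. and Talwar, K. (2021). Hiding among the clones: a simple and nearly optimal analysis of privacy amplification by shuffling. {\em FOCS}.
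\item Feldman, V. and Shenfeld, M. (2025). Privacy amplification by random allocation. arXiv preprint.
\item Ingster, Yu.~I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. {\em Mathematical Methods of Statistics}, 6:47--69.
\item Lebeda, C.~J., Regehr, M., Kamath, G. and Steinke, T. (2025). Avoiding pitfalls for privacy accounting of subsampled mechanisms under composition. {\em IEEE SaTML}.
\item Li, X. and Fithian, W. (2020). Optimality of the max test for detecting sparse signals with Gaussian or heavier tail. arXiv:2006.12489.
\item Nagaev, S.~V. (1979). Large deviations of sums of independent random variables. {\em Annals of Probability}, 7:745--789.
\item Takagi, S. and Liew, S.~P. (2026). Analysis of shuffling beyond pure local differential privacy. arXiv preprint.
\item Zhu, Y., Dong, J. and Wang, Y.-X. (2022). Optimal accounting of differential privacy via characteristic function. {\em AISTATS}.
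\end{list}

\end{document}
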